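\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\M}{\mathbb{M}_2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\kq}{\mathrm{kq}}
\newcommand{\HH}{\mathrm{H}_{**}}
\newcommand{\mASS}{\mathbf{mASS}^{\R}}
\newcommand{\mm}{/\!/}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Cooperations for real hermitian K-theory by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

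\begin{abstract}
Let $\kq$ be the very effective hermitian K-theory spectrum over $\R$. We give a short proof of Morris's theorem that the motivic Adams spectral sequence for $\kq\otimes\kq$ collapses, together with a closed description of its $\mathrm{E}_2$-page modulo $v_1$-torsion. Each Brown--Gitler summand becomes free of rank one when any one of $h_0$, $h_1$, $v_1^4$ is inverted, and we recover it by gluing these localizations. The collapse is proved without discarding the $v_1$-torsion, which occurs in arbitrarily high Adams filtration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Mahowald's bo-resolution \cite{Mah} reaches the $v_1$-periodic stable stems through the homotopy of $\mathrm{bo}\otimes\mathrm{bo}$. The motivic counterpart of bo is the very effective cover $\kq$ of hermitian K-theory \cite{ARO}, and the corresponding input is the ring of cooperations $\pi_{**}(\kq\otimes\kq)$. It was studied over $\mathbb{C}$ by Culver--Quigley \cite{CQ}, and over $\R$ and finite fields by Morris \cite{Mor,MorF}.

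These papers adapt the inductive method of \cite{BOSS}. Over $\R$, one runs an algebraic Atiyah--Hirzebruch spectral sequence for each tensor power of the first Brown--Gitler comodule, separating cases by the exponent and the coweight modulo 4, and solves the hidden extensions. A second induction passes to the higher Brown--Gitler comodules. The Adams differentials are then treated by comparison with the complex and classical cases. Our aim is to replace these steps by an argument that handles all the summands at once.

\subsection{Main results}
Let $R=\Ext_{\A(1)^\vee}(\M,\M)$. This is the $\mathrm{E}_2=\mathrm{E}_\infty$-page for $\kq$, and $\pi_{**}^\R(\kq)$ acts on Adams $\mathrm{E}_\infty$-pages through it. Let $b\in R$ be the class representing $v_1^4$, let $B_0(k)$ be the $k$th integral motivic Brown--Gitler comodule, and let $\alpha(k)$ be the sum of the binary digits of $k$.

\begin{letterthm}[Proposition \ref{e2}, Theorems \ref{image} and \ref{collapse}; compare {\cite[Theorem A]{Mor}}]\label{thmA}
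The $\mASS(\kq\otimes\kq)$ has the form
\[
\mathrm{E}_2=\bigoplus_{k\ge0}\Sigma^{4k,2k}\Ext_{\A(1)^\vee}(\M,B_0(k))\Longrightarrow\pi_{**}^\R(\kq\otimes\kq),
\]
and all of its differentials vanish. After inverting $b$, the $k$th summand is a free $R[b^{-1}]$-module on a class $x_k$ of degree $(8k,\alpha(k),4k)$. Modulo $v_1$-torsion, that summand is the $R$-submodule of $R[b^{-1}]x_k$ spanned by the homogeneous elements $z$, of degree $(s,f,w)$, such that
\begin{enumerate}
\item[(i)] $f\ge0$;
\item[(ii)] if $s<4k$, then $z$ is $h_0$-torsion;
\item[(iii)] if $s-w<4k$, then $z$ is $h_1$-torsion.
\end{enumerate}
\end{letterthm}

The three conditions select a subset of an explicit monomial basis, and all products are computed in $R[b^{-1}]$. Corollary \ref{compare} converts this into the form used in \cite{Mor}; the formula printed there needs a correction (Remark \ref{correction}). In \cite[\S8.2]{Mor} the collapse is treated modulo $v_1$-torsion, whereas we prove it outright.

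The proof has three steps.
\begin{enumerate}
\item[(1)] Two filtrations of the monomial basis of $\HH(\kq)$ determine the $\mathrm{E}_2$-page after inverting $b$, $h_0$ or $h_1$.
\item[(2)] In nonnegative filtration, a $b$-local class comes from $\mathrm{E}_2$ if it does so $h_0$-locally and $h_1$-locally. The five lemma reduces this to an inspection of $R/b$.
\item[(3)] By step (1), differentials can only hit $b$-torsion. Step (2) locates that torsion, and the cofiber of $\eta$ and the inequality $\alpha(k+p)\le\alpha(k)+p$ show that it is not hit.
\end{enumerate}
The only Ext computations we import are Hill's, of the cohomology rings of $\A(1)$ and $\mathcal{E}(1)$ \cite{Hil,GHIR}. We use no result of \cite{Mor}, and neither the complex nor the classical cooperations.

Several of the ideas have earlier sources. The splitting of the $\mathrm{E}_2$-page is that of \cite{CQ}, after Mahowald, and our first filtration repackages the exact sequences of Brown--Gitler comodules in \cite{BOSS,CQ}. Inverting $v_1$ in Ext is classical \cite{DM}. The three localizations parallel the three Margolis homologies of \cite{GIR}; see \cite{Bru} for gluing over the classical $\A(1)$, and \cite{BH} for the $\eta$-periodic cooperations. Step (2) is modeled on the local cohomology methods of Benson--Carlson \cite{BC} and Greenlees \cite{Gre} for finite groups.

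\subsection{Organization}
Section \ref{prelim} collects the inputs and splits the $\mathrm{E}_2$-page. Sections \ref{local}, \ref{gluing} and \ref{coop} carry out steps (1), (2) and (3).

\subsection{Notation and conventions}
\begin{itemize}
\item The base field is $\R$, and $\HH$ is mod 2 motivic homology, with coefficients $\M=\F[\tau,\rho]$. Comodules are tensored over $\M$.
\item $\mASS(X)$ is the $\mathrm{H}\F$-based Adams spectral sequence. As in \cite{Mor}, its abutment is understood to be completed; see \cite{HKO}.
\item $\Ext(N)$ means $\Ext_{\A(1)^\vee}(\M,N)$. It is graded by stem $s$, filtration $f$ and weight $w$, and the coweight is $s-w$. The differential $d_r$ has degree $(-1,r,0)$, and $\Sigma^{p,q}$ adds $(p,0,q)$.
\item An element is \emph{$x$-torsion} if a power of $x$ kills it. By $v_1$-torsion we mean $b$-torsion.
\item A comodule is \emph{finite} if it has a finite filtration whose quotients are suspensions of $\M$. Tensor products of finite comodules are finite.
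\end{itemize}

\section{Algebraic preliminaries}\label{prelim}
In this section, we split the homology of $\kq$ and record what we need about $R$.

\subsection{Motivic Brown--Gitler comodules}
Write $\xi_i$ and $\tau_i$ for the \emph{conjugates} of Voevodsky's generators of the dual Steenrod algebra $\A^\vee$ \cite{Voe}. Their bidegrees are $(2^{i+1}-2,2^i-1)$ and $(2^{i+1}-1,2^i-1)$. The comodule algebra
\[
(\A\mm\A(0))^\vee=\M[\xi_1,\xi_2,\dots,\tau_1,\tau_2,\dots]/(\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1})
\]
has an $\M$-basis of \emph{monomials} $\prod\xi_i^{n_i}\tau_i^{\epsilon_i}$ with $\epsilon_i\in\{0,1\}$. Put $u_1=1$ and $u_i=\xi_{i-1}^2$ for $i\ge2$. The coproduct of $\A^\vee$ gives the $\A(1)^\vee$-coaction
\begin{equation}\label{coaction}
\begin{gathered}
\psi(u_i)=1\otimes u_i,\qquad \psi(\xi_i)=1\otimes\xi_i+\xi_1\otimes u_i,\\
\psi(\tau_i)=1\otimes\tau_i+\tau_0\otimes\xi_i+\tau_1\otimes u_i\qquad(i\ge1).
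\end{gathered}
\end{equation}
Give $\xi_i$ and $\tau_i$ \emph{Mahowald weight} $2^i$. By definition, $B_0(k)$ is the span of the monomials of Mahowald weight at most $2k$. For instance, $B_0(1)=\M\{1,\xi_1,\tau_1\}$.

By \cite[Remark 2.14]{ARO}, $\HH(\kq)=\A^\vee\Box_{\A(1)^\vee}\M$. This is the subalgebra generated by $u_i,\xi_i,\tau_i$ for $i\ge2$. Let $W_k\subset\HH(\kq)$ be the span of the monomials of Mahowald weight exactly $4k$.

\begin{proposition}\label{e2}
Each $W_k$ is a finite $\A(1)^\vee$-comodule isomorphic to $\Sigma^{4k,2k}B_0(k)$. The $\mathrm{E}_2$-page of the $\mASS(\kq\otimes\kq)$ is $\bigoplus_k\Ext(W_k)$.
\end{proposition}

\begin{proof}
For $i\ge2$, the elements $u_i,\xi_i,\tau_i$ all have Mahowald weight $2^i$. So $\HH(\kq)=\bigoplus W_k$ as a comodule, by \eqref{coaction}. Ordering the monomials by topological degree shows that $W_k$ is finite.

The algebra map sending $u_i,\xi_i,\tau_i$ to $u_{i-1},\xi_{i-1},\tau_{i-1}$ respects \eqref{coaction}. A monomial $\prod\xi_i^{n_i}\tau_i^{\epsilon_i}$ of Mahowald weight $2l\le2k$ is the image of exactly one monomial of $W_k$, namely $u_2^{k-l}\prod\xi_{i+1}^{n_i}\tau_{i+1}^{\epsilon_i}$, whose bidegree is larger by $(4k,2k)$. Every monomial of $W_k$ has this form, so $W_k\cong\Sigma^{4k,2k}B_0(k)$.

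Since $\kq$ is cellular \cite{BH} and its homology is $\M$-free, the K\"unneth theorem \cite{DI} gives $\HH(\kq\otimes\kq)=\HH(\kq)\otimes\HH(\kq)$. Change of rings \cite[Appendix A1]{Rav} identifies the $\mathrm{E}_2$-page with $\Ext(\HH(\kq))$.
\end{proof}

We will use three subcomodules of $\A(1)^\vee$:
\[
Ch_0=\M\{1,\tau_0\},\qquad Ch_1=\M\{1,\xi_1\},\qquad D=\M\{1,\xi_1,\tau_1,\xi_1\tau_1\}.
\]
The first two are the extensions that represent $h_0=[\tau_0]$ and $h_1=[\xi_1]$, and $Ch_1$ is the homology of the cofiber $C\eta$ of the Hopf map.

\begin{lemma}\label{vanish}
Let $N$ be finite. Then $\Ext(Ch_i\otimes N)[h_i^{-1}]=0$ for $i=0,1$, and both $b$ and $h_1$ act as zero on $\Ext(D\otimes N)$.
\end{lemma}

\begin{proof}
The first claim follows from the long exact sequence for $Ch_i\otimes N$, whose connecting map is multiplication by $h_i$. For the second, $D$ is the comodule algebra $\A(1)^\vee\Box_{\A(0)^\vee}\M$, so $R$ acts through $\Ext(D)=\Ext_{\A(0)^\vee}(\M,\M)$. This ring vanishes in positive stems, because its reduced cobar complex is spanned over $\M$ by the elements $[\tau_0|\cdots|\tau_0]$.
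\end{proof}

\subsection{The cohomology of $\A(1)$}
The ring $R$ was computed by Hill \cite[\S4]{Hil}. We quote the presentation of \cite[Theorem 6.2]{GHIR}, writing $t,g,e,c$ for the classes named $\tau^4,\tau h_1,\tau^2h_0,\tau^2a$.

\begin{thm}[\cite{Hil,GHIR}]\label{ring}
The $\F$-algebra $R$ has generators
\[
\begin{array}{lll}
|\rho|=(-1,0,-1),&|t|=(0,0,-4),&|b|=(8,4,4),\\
|h_0|=(0,1,0),&|h_1|=(1,1,1),&|g|=(1,1,0),\\
|e|=(0,1,-2),&|a|=(4,3,2),&|c|=(4,3,0),
\end{array}
\]
and relations
\begin{gather*}
\rho h_0=\rho e=\rho^2g=\rho^3a=h_0h_1=h_1a=h_1^2g=g^3=ge=ga=gc=0,\\
h_0g=\rho h_1g,\quad h_1e=\rho g^2,\quad h_1g^2=\rho a,\quad th_1^3=\rho c,\quad h_1c=\rho^3b,\\
e^2=th_0^2,\quad ea=h_0c,\quad ec=th_0a,\quad a^2=h_0^2b,\quad ac=h_0eb,\quad c^2=tb(h_0^2+\rho^2h_1^2).
\end{gather*}
Additively, $R$ is the free $\F[b]$-module on the following monomials, where $i,j,l\ge0$.
\[
\renewcommand{\arraystretch}{1.25}
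\begin{array}{c|c|l}
\text{row}&\text{coweight mod }4&\text{monomials}\\ \hline
\mathrm{I}&0&\rho^jt^l\{1,h_1,h_1^2,c\},\quad\rho^jh_1^{i+3}\\
\mathrm{II}&0&h_0^{i+1}t^l\{1,c\}\\
\mathrm{III}&1&t^l\{g,\rho g,h_1g,\rho h_1g\}\\
\mathrm{IV}&2&h_0^it^l\{e,a\},\quad t^l\{g^2,\rho g^2,\rho a,\rho^2a\}
\end{array}
\]
\end{thm}

Put $K=R[b^{-1}]$. The relations give
\begin{align}
R[h_0^{-1}]&=\F[h_0^{\pm1},e,a],& t&=e^2/h_0^2,\quad c=ea/h_0,\quad b=a^2/h_0^2,\label{R0}\\
R[h_1^{-1}]&=\F[h_1^{\pm1},\rho,b],& t&=\rho^4b/h_1^4,\quad c=\rho^3b/h_1,\label{R1}
\end{align}
and the generators not shown map to zero. By \eqref{R1}, the products of row I with powers of $b$ stay independent when $h_1$ is inverted. So the table has two consequences.
\begin{enumerate}
\item[(K1)] $K$ vanishes in coweights congruent to $3$ modulo $4$.
\item[(K2)] In coweights divisible by $4$, the $h_1$-torsion of $K$ is spanned over $\F[b^{\pm1}]$ by row II, and is therefore killed by $h_1$.
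\end{enumerate}

We also need $R'=\Ext(Ch_1)$, the $\mathrm{E}_2$-page for $\kq\otimes C\eta$. By change of rings it is the cohomology of $\mathcal{E}(1)=\langle Q_0,Q_1\rangle$, which by \cite[Theorem 3.1]{Hil} is
\begin{equation}\label{E1}
R'=\F[\rho,t,h_0,e,v_1]/(\rho h_0,\ \rho e,\ \rho^3v_1,\ e^2+th_0^2),\qquad|v_1|=(2,1,1).
\end{equation}
The ring map $R\to R'$ has kernel $h_1R$. It therefore sends $\rho,t,h_0,e,b$ to the only nonzero classes in their degrees, which are $\rho,t,h_0,e,v_1^4$.

\begin{lemma}\label{base}
Neither $R$ nor $R'$ has nonzero $b$-torsion in positive filtration. The spectral sequences $\mASS(\kq)$ and $\mASS(\kq\otimes C\eta)$ collapse at $\mathrm{E}_2$.
\end{lemma}

\begin{proof}
The ring $R$ is free over $\F[b]$, and the $v_1$-torsion in \eqref{E1} is $\rho^3\F[\rho,t]$.

The collapse for $\kq$ is due to Hill \cite[\S5.2]{Hil}, and can be checked on generators. By (K1), only $e$, $a$ and $g$ need attention. The targets for $e$ and $a$ would lie in row III and in stems $-1$ and $3$, but that row occupies only stems $0,1,2$ modulo $8$. The target for $g$ has coweight $0$ and is killed by $\rho^2$ and $h_0^2$. By \eqref{R1} and (K2) it lies in the span of row II, where $h_0$ acts injectively, so it is zero.

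For $\kq\otimes C\eta$, note that $s\ge2w$ throughout $R'$. Its $R$-module generators $1,v_1,v_1^2,v_1^3$ have $s=2w$, so they are permanent cycles.
\end{proof}

\section{Localizations of the $\mathrm{E}_2$-page}\label{local}
In this section, we show that $W_k$ behaves like a single cell once $b$, $h_1$ or $h_0$ is inverted.

\begin{proposition}\label{rankone}
There are classes $x_k\in\Ext^{8k,\alpha(k),4k}(W_k)$ and $y_k\in\Ext^{4k,0,2k}(W_k)$ such that, for every finite comodule $P$:
\begin{enumerate}
\item[(a)] multiplication by $x_k$, as a map $\Ext(P)\to\Ext(W_k\otimes P)$, becomes an isomorphism after inverting either $b$ or $h_1$;
\item[(b)] multiplication by $y_k$ becomes an isomorphism after inverting $h_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Filter $\HH(\kq)$ by \emph{length}: the $n$th stage is spanned by the products of at most $n$ of the generators $u_i,\xi_i,\tau_i$ with $i\ge2$. By \eqref{coaction}, each stage is a subcomodule. The relations $\xi_i^2=u_{i+1}$ and $\tau_i^2=\tau\xi_{i+1}+\rho\tau_{i+1}$ both shorten a product. Hence the associated graded comodule algebra is
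\[
\bigotimes_{i\ge2}\M[u_i,\xi_i,\tau_i]/(\xi_i^2,\tau_i^2),
\]
with coaction \eqref{coaction} on each factor. Let $V_i(n)$ be the part of the $i$th factor of length $n$. Setting $u_i=1$ identifies $V_i(n)$ with a suspension of $\M$ if $n=0$, of $B_0(1)$ if $n=1$, and of $D$ if $n\ge2$.

The associated graded of $W_k$ is the sum of the comodules $\bigotimes_iV_i(n_i)$ with $\sum n_i2^i=4k$. The binary expansion of $4k$ is the only such expression with all $n_i\le1$. It is also strictly shorter than the others, since two equal powers of $2$ can be merged. So it contributes a subcomodule $L_k\subset W_k$. As $|u_i|=(2^{i+1}-4,2^i-2)$, we have
\begin{equation}\label{Lk}
L_k\cong\Sigma^{8k-4\alpha(k),\,4k-2\alpha(k)}B_0(1)^{\otimes\alpha(k)}.
\end{equation}
The quotient $W_k/L_k$ has a finite filtration with quotients $D\otimes N$, where $N$ is finite. By Lemma \ref{vanish}, $\Ext(L_k\otimes P)\to\Ext(W_k\otimes P)$ is an isomorphism after inverting $b$ or $h_1$.

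Now let $x\in\Ext^{4,1,2}(B_0(1))$ be the class of the extension
\[
0\to B_0(1)\to D\to\Sigma^{5,2}\M\to0.
\]
After tensoring with a finite $N$, its connecting map $\Ext(N)\to\Ext(B_0(1)\otimes N)$ is multiplication by $x$. By Lemma \ref{vanish}, this too is an isomorphism after inverting $b$ or $h_1$. Take $x_k$ to be the image of $x^{\otimes\alpha(k)}$ under \eqref{Lk}.

(b) Take $y_k$ to be the primitive $u_2^k$. This time, filter $\HH(\kq)$ by the motivic weight of the monomials. When $\psi$ of a monomial is expanded by \eqref{coaction}, no $\tau_i$ is squared in the right-hand factor, so only monomials appear there. The motivic weight of $u_i$ is one less than that of $\xi_i$ and $\tau_i$. Thus the stages are subcomodules, and passing to the associated graded deletes the terms $\xi_1\otimes u_i$ and $\tau_1\otimes u_i$. The result is
\[
\M[u_2]\otimes\bigotimes_{i\ge2}\Bigl(\M\oplus\bigoplus_{n\ge1}\M\{\xi_i^n,\xi_i^{n-1}\tau_i\}\Bigr),
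\]
where each $\M\{\xi_i^n,\xi_i^{n-1}\tau_i\}$ is a suspension of $Ch_0$. So $W_k/\M\{y_k\}$ has a finite filtration with quotients $Ch_0\otimes N$, and Lemma \ref{vanish} applies.
\end{proof}

\section{Gluing the localizations}\label{gluing}
In this section, we determine the image of $\Ext(W_k)\to\Ext(W_k)[b^{-1}]$, and its kernel in positive filtration.

\subsection{The gluing lemma}
In the derived category of comodules, let $C_m$ be the cone of $b^m$, viewed as a map from $\M$ to a shift of $\M$. Choose maps $C_m\to C_{m+1}$ compatible with the identity on the source and with $b$ on the target. For finite $N$, set $G(N)=\operatorname{colim}_m\Ext(C_m\otimes N)$. The functor $G$ takes short exact sequences of finite comodules to long exact sequences, and there is a natural long exact sequence of $R$-modules
\begin{equation}\label{les}
\cdots\to\Ext(N)\to\Ext(N)[b^{-1}]\to G(N)\xrightarrow{\ \delta\ }\Ext(N)\to\cdots.
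\end{equation}
Here $\delta$ has degree $(-1,1,0)$, and its image is the $b$-torsion.

\begin{lemma}\label{glue}
For every finite $N$, the map
\[
G(N)\to G(N)[h_0^{-1}]\oplus G(N)[h_1^{-1}]
\]
is bijective in filtrations $f\ge0$.
\end{lemma}

\begin{proof}
Call a graded $R$-module $Q$ \emph{good} if $\lambda\colon Q\to Q[h_0^{-1}]\oplus Q[h_1^{-1}]$ is injective for $f\ge0$ and surjective for $f\ge-1$. Increasing unions of good modules are good. Suppose that $Q'\to Q\to Q''\to Q'$ is a long exact sequence whose last map raises filtration by one. If $Q'$ and $Q''$ are good, then so is $Q$, by the two halves of the five lemma. It therefore suffices to show that $G(\M)=K/R$ is good.

The module $K/R$ is the union of the submodules $b^{-m}R/R$. Their successive quotients are copies of $R/b$ with filtration lowered by $4m$, where $m\ge1$. So it suffices to show that, for $R/b$, the map $\lambda$ is injective for $f\ge4$ and surjective for $f\ge3$.

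For $f\ge3$, consider the following subspaces of $R/b$ in filtration $f$:
\[
U_0^f=\F[t]\{h_0^f,\ h_0^{f-1}e,\ h_0^{f-3}a,\ h_0^{f-3}c\},\qquad U_1^f=\F[\rho]\{h_1^f\}.
\]
By Theorem \ref{ring}, $U_0^f\oplus U_1^f$ is all of filtration $f$ when $f\ge4$. For every $f\ge3$, multiplication by $h_i$ maps $U_i^f$ bijectively to $U_i^{f+1}$ and kills $U_{1-i}^f$; note that $h_1c=\rho^3b$ vanishes in $R/b$. Hence $\lambda$ maps $U_0^f\oplus U_1^f$ bijectively onto filtration $f$ of its target, for every $f\ge3$.
\end{proof}

\subsection{The summands modulo $v_1$-torsion}
By Proposition \ref{rankone}, $\Ext(W_k)[b^{-1}]=Kx_k$. The quotient of $\Ext(W_k)$ by its $v_1$-torsion is its image in this module.

\begin{thm}\label{image}
A nonzero element $z\in Kx_k$ of degree $(s,f,w)$ comes from $\Ext(W_k)$ if and only if it satisfies conditions \textup{(i)--(iii)} of Theorem \ref{thmA}.
\end{thm}

\begin{proof}
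By Proposition \ref{rankone}, \eqref{R0} and \eqref{R1}, inverting $h_0$ or $h_1$ turns $\Ext(W_k)\to Kx_k$ into the inclusions
\[
\F[h_0^{\pm1},e,a]\,y_k\subset\F[h_0^{\pm1},e,a^{\pm1}]\,y_k,\qquad
\F[h_1^{\pm1},\rho,b]\,x_k\subset\F[h_1^{\pm1},\rho,b^{\pm1}]\,x_k,
\]
respectively. The first is the inclusion of the part in stems $\ge4k$. The second is the inclusion of the part in coweights $\ge4k$. By \eqref{les}, their cokernels are $G(W_k)[h_0^{-1}]$ and $G(W_k)[h_1^{-1}]$.

Conditions (ii) and (iii) thus say that $z$ maps to zero in these two cokernels. Condition (i) is clearly necessary. When it holds, Lemma \ref{glue} shows that (ii) and (iii) together are equivalent to the vanishing of $z$ in $G(W_k)$. Exactness of \eqref{les} finishes the proof.
\end{proof}

\begin{example}\label{basis}
A basis of $Kx_k$ consists of the elements $b^n\mu x_k$, with $n\in\mathbb{Z}$ and $\mu$ in the table of Theorem \ref{ring}. In either localization, those with nonzero image remain independent. For $h_0$, these are the ones with $\mu\in h_0^it^l\{1,e,a,c\}$. For $h_1$, they are the ones with $\mu$ in row I. So the basis elements satisfying (i)--(iii) form a basis of $\Ext(W_k)$ modulo $v_1$-torsion. When $k=1$, we obtain the basis of $Rx_1$ together with
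\[
b^{-1}t^l\{h_0^ia,\ \rho a,\ \rho^2a,\ h_0^ic,\ \rho^{j+1}c\}\,x_1\qquad(i,j,l\ge0).
\]
After desuspending by $(4,2)$, this agrees with the computation of $\Ext(B_0(1))$ in \cite[\S7.1]{Mor}.
\end{example}

Morris expresses the answer through the modules $Z_i=\Ext(B_0(1)^{\otimes i})/(v_1\text{-torsion})$. That form follows from the same argument, although we do not need it for the collapse.

\begin{corollary}\label{compare}
Let $n=k-\alpha(k)$. Then $\Sigma^{4n,2n}Z_{\alpha(k)}$ is an $R$-submodule of $\Ext(B_0(k))/(v_1\text{-torsion})$, and the quotient is additively $\bigoplus_{j=0}^{n-1}\Sigma^{4j,2j}\F[h_0,\tau^2]$.
\end{corollary}

\begin{proof}
Write $\alpha=\alpha(k)$. Part (a) of Proposition \ref{rankone} holds for $L_k$ by its proof. Part (b) holds with the bottom cell of $L_k$ in place of $y_k$, because $B_0(1)/\M=\Sigma^{2,1}Ch_0$. So the proof of Theorem \ref{image} describes the image of $\Ext(L_k)$ in $Kx_k$, with $8k-4\alpha$ replacing $4k$ in (ii).

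The two images differ by those elements $b^{-m}h_0^it^l\{1,e,a,c\}x_k$ in stems $4k\le s<8k-4\alpha$ that satisfy (i) and (iii). In these stems $2m\ge\alpha+1$, and $2m\ge\alpha+2$ for $a$ and $c$, so the elements with $i=0$ have negative filtration. Each tower therefore meets every filtration $f\ge0$, and does so in multiples of $h_0$, for which (iii) is automatic. Now desuspend by $(4k,2k)$.
\end{proof}

\begin{remark}\label{correction}
The formula in \cite[\S8.1]{Mor} has the suspension $\Sigma^{4k-4,2k-2}$ and the range $0\le j\le4k-8$ instead. For $k=3$ it gives two independent $h_0$-towers of $\Ext(B_0(3))$ in stem $8$ and weight $4$, whereas there is only one by Proposition \ref{rankone}(b). The extension in Corollary \ref{compare} also does not split over $R$ when $n>0$, since the quotient is $b$-torsion.
\end{remark}

\subsection{The $v_1$-torsion}
By the proof of Theorem \ref{image}, $G(W_k)[h_1^{-1}]$ has basis
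\begin{equation}\label{tors}
h_1^i\rho^jb^{-m}x_k\qquad(i\in\mathbb{Z},\ j\ge0,\ m\ge1).
\end{equation}
Let $T_k$ be the cokernel of $Kx_k\to G(W_k)[h_1^{-1}]$.

\begin{proposition}\label{torsion}
Let $f\ge0$.
\begin{enumerate}
\item[(a)] The $b$-torsion in $\Ext^{s-1,f+1,w}(W_k)$ is isomorphic to $T_k^{s,f,w}$. In particular, $b$-torsion of positive filtration occurs only in coweights congruent to $3$ modulo $4$.
\item[(b)] $\Ext(W_k\otimes Ch_1)$ has no nonzero $b$-torsion in filtration $f+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be $\M$ or $Ch_1$. In filtration $f$, Lemma \ref{glue} splits $G(P)$ and $G(W_k\otimes P)$ naturally into $h_0$-local and $h_1$-local summands. The comodule map $y_k\colon\Sigma^{4k,2k}P\to W_k\otimes P$ induces an isomorphism on the $h_0$-local summands, by Proposition \ref{rankone}(b) and \eqref{les}. By Lemma \ref{base}, $\delta$ vanishes on $G(P)$ in filtration $f$. By naturality, it vanishes on the $h_0$-local summand of $G(W_k\otimes P)$.

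So \eqref{les} identifies the $b$-torsion in filtration $f+1$ with the cokernel, in filtration $f$, of
\[
\Ext(W_k\otimes P)[b^{-1}]\to G(W_k\otimes P)[h_1^{-1}].
\]
For $P=\M$ this cokernel is $T_k$, whose coweights are divisible by $4$. For $P=Ch_1$ the target is zero, by Lemma \ref{vanish} and \eqref{les}.
\end{proof}

\begin{remark}
By \eqref{R1}, any monomial in the image of $K\to K[h_1^{-1}]$ with a negative power of $h_1$ is divisible by $\rho$. So $h_1^{-1}b^{-1}x_k$ is nonzero in $T_k$. When $\alpha(k)\ge5$, it gives nonzero $v_1$-torsion in filtration $\alpha(k)-4$. Thus the collapse does not follow formally from the collapse modulo $v_1$-torsion.
\end{remark}

\section{The ring of cooperations}\label{coop}
In this section, we complete the proof of Theorem \ref{thmA}.

\begin{thm}\label{collapse}
All differentials $d_r$, $r\ge2$, vanish in the $\mASS(\kq\otimes\kq)$ and in the $\mASS(\kq\otimes\kq\otimes C\eta)$.
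\end{thm}

\begin{proof}
The two $\mathrm{E}_2$-pages are $E=\bigoplus_k\Ext(W_k)$ and $E'=\bigoplus_k\Ext(W_k\otimes Ch_1)$. Assume inductively that they are also the $\mathrm{E}_r$-pages. Multiplication into the first factor of $\kq$ gives pairings of spectral sequences $E\otimes R\to E$, $E'\otimes R\to E'$ and $E\otimes R'\to E'$. By Lemma \ref{base}, all elements of $R$ and $R'$ are permanent cycles.

\smallskip
\emph{Step 1: $d_r$ takes $b$-torsion values.}
The class $d_r(x_k)$ has coweight $4k-1$. By (K1), $E[b^{-1}]=\bigoplus Kx_k$ vanishes in that coweight, so $d_r(x_k)$ is $b$-torsion. Let $z$ lie in $E$ or $E'$. By Proposition \ref{rankone}(a), some $b^nz$ is a finite sum $\sum x_kz_k$, with $z_k$ in $R$ or $R'$ respectively. Then $b^nd_r(z)=\sum d_r(x_k)z_k$ is $b$-torsion, and hence so is $d_r(z)$.

By Proposition \ref{torsion}(b), it follows that $d_r=0$ on $E'$. By Proposition \ref{torsion}(a), it remains only to treat a class $z\in\Ext^{s,f,w}(W_k)$ whose coweight is divisible by $4$. Write its image in $Kx_k$ as $qx_k$, with $q\in K$.

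\smallskip
\emph{Step 2: $z$ is $h_1$-torsion.}
By (K2) we have $h_1q=0$, so $h_1z$ is $b$-torsion. It has positive filtration and coweight divisible by $4$, so $h_1z=0$ by Proposition \ref{torsion}(a). Therefore $z$ lies in the image of the map $E'\to\Sigma^{2,1}E$ induced by projecting $C\eta$ onto its top cell. This is a map of spectral sequences, and $d_r=0$ on $E'$. Hence $d_r(z)=0$.

\smallskip
\emph{Step 3: $z$ is not $h_1$-torsion.}
The degrees of $h_1$, $\rho$ and $b$ are linearly independent. So the image of $z$ in $\Ext(W_k)[h_1^{-1}]=\F[h_1^{\pm1},\rho,b]x_k$ is a single monomial $h_1^i\rho^jb^nx_k$, with $j,n\ge0$. In particular, $q$ maps to $h_1^i\rho^jb^n$ in $K[h_1^{-1}]$.

By Step 1 and Proposition \ref{torsion}(a), it is enough to show that $T_{k'}^{s,f+r-1,w}=0$ for every $k'$. Let $\gamma=h_1^{i'}\rho^{j'}b^{-m}x_{k'}$ be an element of \eqref{tors} in that degree, and put $p=m+n>0$. Comparing the coweights of $\gamma$ and $z$ gives $k'=k+p$. Comparing their stems gives $i'-i=j'-j$; call this number $d$. Comparing their filtrations gives
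\[
r-1=d-4p+\alpha(k+p)-\alpha(k)\le d-3p.
\]
Hence $d>0$. But then $\gamma$ is the image of $(\rho h_1)^db^{-p}q\,x_{k'}\in Kx_{k'}$, so it is zero in $T_{k'}$. Thus $d_r(z)=0$, which completes the induction.
\end{proof}

\end{document}
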